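\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\pv}[1]{\mathsf{#1}}
\newcommand{\NC}{\mathrm{NC}^0}
\newcommand{\CC}{\mathrm{CC}^0}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Rep}[1]{\mathrm{R}(\pv{#1})}
\newcommand{\word}[1]{\langle #1\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\title[Constant-depth proof systems for regular languages]{A group-theoretic criterion for constant-depth proof systems of regular languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a decidable condition under which a regular language has an $\NC$ proof system. The condition is stated in the Karoubi envelope of the stable semigroup of the language, and involves the solvable residuals of its automorphism groups.

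For a class of regular languages containing all Boolean combinations of dot-depth one languages and group languages, we prove that the condition is also necessary if and only if the $\AND$ function is not in $\CC$. So the problem of characterizing the regular languages with $\NC$ proof systems is solved for this class under a standard conjecture, and the solution is equivalent to the conjecture.

It follows, with no unproved hypothesis, that the characterization conjectured by Krebs, Limaye, Mahajan and Sreenivasaiah holds in this class when the subgroups are nilpotent, and in particular at dot-depth one, whereas every non-solvable group yields a counterexample. We also exhibit a single regular language for which the question amounts to the superpolynomial form of a case of the constant degree hypothesis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{proof system} for a language is a function whose range is the language. It is an \emph{$\NC$ proof system} if each output letter depends on a bounded number of input bits. These systems were introduced by Beyersdorff \emph{et al.}~\cite{BDK}. They showed that the language of a strongly connected finite automaton has one, but that $0^*10^*$ requires circuits of depth $\Omega(\log\log n)$, and they asked for a characterization of the regular languages with $\NC$ proof systems.

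Krebs, Limaye, Mahajan and Sreenivasaiah~\cite{KLMS} proved that depth $O(\log\log n)$ suffices for all regular languages. They conjectured that a regular language has an $\NC$ proof system exactly when it is a finite union of languages $wKw'$, where $w,w'$ are words and $K$ is accepted by a strongly connected automaton. They also asked whether the existence of an $\NC$ proof system is decidable, and they observed that it is not determined by the abstract syntactic monoid~\cite[Section~3]{KLMS}.

In this paper we show that the characterization problem is tied to an old question in circuit complexity: can the $\AND$ function be computed by polynomial-size, constant-depth circuits of modular counting gates, that is, does it belong to $\CC$? The answer is conjectured to be negative; see~\cite{BST,MPT,HK}.

The link is made through a family of decidable conditions $\Rep H$ on a regular language, where $\pv H$ is the class $\pv G$ of all finite groups, the class $\pv{Sol}$ of solvable ones, or the class $\pv{Nil}$ of nilpotent ones. Roughly speaking, $\Rep H$ asks that each morphism of a certain finite category can be restricted to an isomorphism, without leaving the language, provided that one is allowed to correct it by an automorphism which no quotient in $\pv H$ can see. The conjectured condition of~\cite{KLMS} turns out to be $\Rep G$. We prove that
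\[
\Rep G\ \Longrightarrow\ \Rep{Sol}\ \Longrightarrow\
\text{there is an $\NC$ proof system}\ \Longrightarrow\ \Rep{Nil}.
\]
The first two implications hold for all regular languages. The last one holds when the syntactic semigroup belongs to the pseudovariety $\pv{LDG}$. This covers the dot-depth one languages (among them the piecewise testable and the locally threshold testable ones), the commutative languages, the group languages, and their Boolean combinations. For these languages, we prove that $\Rep{Sol}$ is the exact answer if and only if $\AND\notin\CC$.

The reason is that a proof system can use the letters of its output to run a program over a group, and the task of that program is to detect whether any of polynomially many consistency checks has failed. Conversely, such a program can be extracted from any proof system. For each finite group $G$ we obtain a simple regular language which has an $\NC$ proof system precisely when $G$ is equal to this task.

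We do not obtain a characterization outside $\pv{LDG}$, and we do not settle the decidability question for arbitrary regular languages. Our examples show what any complete solution has to contain: it must determine the finite groups over which $\AND$ has programs of polynomial length and bounded arity. To our knowledge, this is unknown even for the symmetric group~$S_3$.

The paper is organized as follows. Sections~\ref{sec:semigroups} and~\ref{sec:programs} collect preliminaries, the first on semigroups and the second on proof systems and programs. The main results are stated in Section~\ref{sec:main}. In Section~\ref{sec:conjecture} they are compared with the conjecture of~\cite{KLMS}, and in Section~\ref{sec:circuits} with circuit lower bounds. Their proofs occupy Sections~\ref{sec:construction} and~\ref{sec:extraction}.

\section{Semigroups of regular languages}\label{sec:semigroups}

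\subsection{Finite semigroups}

We refer to~\cite{Almeida,RS} for background. If $S$ is a finite semigroup, then $S^1$ is $S$ with an identity adjoined, and $s^\omega$ is the idempotent power of $s\in S$. We regard $\omega$ as a large integer, as divisible as we need. Two elements $s,t$ are \emph{$\mathcal R$-equivalent} if $sS^1=tS^1$. Finite semigroups are \emph{stable}: if $S^1sS^1=S^1stS^1$, then $s$ and $st$ are $\mathcal R$-equivalent.

The \emph{local monoids} of $S$ are the monoids $eSe$, with $e$ idempotent. We denote by $\pv{LDG}$ the class of finite semigroups whose local monoids satisfy
\begin{equation}\label{eq:DG}
(st)^\omega=(ts)^\omega .
\end{equation}
It is a \emph{pseudovariety}, that is, it is closed under finite products, subsemigroups and quotients. Groups, commutative monoids and $\mathcal J$-trivial monoids satisfy~\eqref{eq:DG}. The syntactic semigroup of a language of \emph{dot-depth one}, that is, of a Boolean combination of languages $w_0A^*w_1\cdots A^*w_r$, has $\mathcal J$-trivial local monoids~\cite{Knast}. Hence it belongs to $\pv{LDG}$, and its subgroups are trivial.

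If $\pv H$ is a pseudovariety of groups and $G$ is a finite group, then the \emph{$\pv H$-residual} $G^{\pv H}$ is the least normal subgroup of $G$ with quotient in $\pv H$. Thus $G^{\pv G}$ is trivial, and $G^{\pv{Sol}}$ is the last term of the derived series, a perfect group.

\subsection{The Karoubi envelope}

The \emph{Karoubi envelope} $\KK(T)$ of a semigroup $T$ is the category whose objects are the idempotents of $T$, and whose morphisms $e\leftarrow e'$ are the elements of $eTe'$, composed by multiplication. In particular, $x\in eTe'$ is an \emph{isomorphism} if $xy=e$ and $yx=e'$ for some $y\in e'Te$, and we then write $y=x^{-1}$. The automorphism group of an object $f$ is the maximal subgroup of $T$ with identity $f$. We denote it by $G_f$. See~\cite{Tilson} and~\cite[Section~2]{CS}.

\subsection{The stable semigroup}

From now on, $L\subseteq A^+$ is a regular language, $\varphi\colon A^+\to S$ is its syntactic homomorphism, and $P=\varphi(L)$. We let $\varphi$ send the empty word to the identity of $S^1$, and we call $\varphi(w)$ the \emph{value} of $w$.

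Some power of the set $\varphi(A)$ is idempotent, so there is $b\geq1$ such that $\varphi(A^b)=\varphi(A^{2b})$. The semigroup $T=\varphi(A^b)$ is the \emph{stable semigroup} of $L$ (cf.~\cite{Straubing}). We view $B=A^b$ as an alphabet. The following fact will be used repeatedly:
\begin{equation}\label{eq:stable}
\varphi(B^j)=T\qquad\text{for every $j\geq1$.}
\end{equation}

\subsection{The graph of blocks}\label{sec:blocks}

We pass from words to $\KK(T)$ by inserting idempotents, as in the proof of Tilson's Delay Theorem~\cite{Tilson}.

Let $k=|T|+1$. A \emph{block} is an element of $B^k$. Two non-empty prefixes of a block $q$, taken over the alphabet $B$, have the same value. Hence there are a factorization $q=q^-q^+$, with $q^-\in B^+$ and $q^+\in B^*$, and an idempotent $e_q\in T$, such that $\varphi(q^-)e_q=\varphi(q^-)$. We fix such a choice. If $\varphi(q)$ is idempotent, we take $q^-=q$ and $e_q=\varphi(q)$.

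The \emph{graph of blocks} has the blocks as vertices, and one edge $(q,r)$ for each ordered pair of blocks. A path $\alpha=(q_0,\ldots,q_N)$ spells the word $\word\alpha=q_0\cdots q_N$. Put
\[
[q,r]=e_q\varphi(q^+r^-)e_r,\qquad
[\alpha]=e_{q_0}[q_0,q_1]\cdots[q_{N-1},q_N].
\]
Then $[\alpha]$ is a morphism $e_{q_0}\leftarrow e_{q_N}$ of $\KK(T)$, and $[\alpha\beta]=[\alpha][\beta]$ for consecutive paths $\alpha$ and $\beta$. By the choice of the idempotents,
\begin{equation}\label{eq:path}
\varphi(\word\alpha)=\varphi(q_0^-)\,[\alpha]\,\varphi(q_N^+).
\end{equation}

Let $w\in A^+$ have length at least $2kb$. Write $w=q_0\cdots q_Nz$, where the $q_i$ are blocks and $|z|<kb$. The \emph{standard factorization} of $w$ is
\begin{equation}\label{eq:standard}
w=w_0\,c_1\cdots c_N\,w_1,\qquad
w_0=q_0^-,\quad c_i=q_{i-1}^+q_i^-,\quad w_1=q_N^+z.
\end{equation}
Its \emph{states} are the elements $s_i=[(q_0,\ldots,q_i)]$, for $0\le i\le N$. Put $e=s_0$, $x=s_N$, $u=\varphi(w_0)$ and $v=\varphi(w_1)$. Then $x$ is a morphism $e\leftarrow e_{q_N}$, and
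\begin{equation}\label{eq:states}
s_i=e\varphi(c_1\cdots c_i),\qquad s_i\in s_iT,\qquad u=ue,\qquad \varphi(w)=uxv.
\end{equation}

\section{Proof systems and programs}\label{sec:programs}

\subsection{Proof systems}

A map $F\colon Y_1\times\cdots\times Y_r\to A^n$ is \emph{$c$-local} if each $Y_j$ is a non-empty set with at most $c$ elements, and each letter of the output depends on at most $c$ coordinates of the input.

\begin{Def}
The language $L$ has an \emph{$\NC$ proof system} if there is $c$ such that every non-empty set $L\cap A^n$ is the range of a $c$-local map.
\end{Def}

Coding the elements of each $Y_j$ by a bounded number of bits, one recovers the non-uniform definition of~\cite{BDK,KLMS}. Having an $\NC$ proof system is not affected by coding the letters of $A$ injectively by binary words of a fixed length. So all our examples give regular languages over $\{0,1\}$ with the same property.

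\subsection{Programs over groups}

A \emph{program} of \emph{arity} $c$ and \emph{length} $\ell$ over a finite group $G$ is a sequence of \emph{instructions} $\pi_1,\ldots,\pi_\ell\colon\{0,1\}^m\to G$, each depending on at most $c$ of the $m$ variables. We denote both the program and the function $\xi\mapsto\pi_1(\xi)\cdots\pi_\ell(\xi)$ by $\Pi$. A \emph{polynomial family} is a sequence $(\Pi_m)_{m\ge1}$ for which there is $c$ such that $\Pi_m$ is a program in $m$ variables, of arity $c$ and of length at most $cm^c$.

\begin{Def}
A finite group \emph{detects zero} if there is a polynomial family over it such that $\Pi_m(\xi)\neq\Pi_m(0)$ for all $m$ and all $\xi\neq0$.
\end{Def}

Appending a constant instruction, we may then assume that $\Pi_m(0)=1$. The next three lemmas are versions of known facts. The first is the commutator construction of Maurer and Rhodes~\cite{MR} and of Barrington~\cite{Barrington}.

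\begin{Lemma}\label{l:perfect}
Let $h$ be an element of a finite perfect group $G$. There is a polynomial family over $G$ with $\Pi_m(0)=1$ and $\Pi_m(\xi)=h$ for all $\xi\ne0$. In particular, every non-solvable finite group detects zero.
\end{Lemma}

\begin{proof}
Let $\kappa\geq1$ be such that each element of $G$ is a product of $\kappa$ commutators. For $g\in G$ and $j\geq0$, we build a program $Z_j^g$ in $2^j$ variables, of arity one and length $(4\kappa)^j$, with value $g$ at $0$ and value $1$ elsewhere. One instruction suffices if $j=0$. The product
\[
Z_j^{g^{-1}}(\xi)\,Z_j^{g'^{-1}}(\xi')\,Z_j^{g}(\xi)\,Z_j^{g'}(\xi')
\]
is the commutator of $g$ and $g'$ if $\xi=\xi'=0$, and is $1$ otherwise. Concatenating $\kappa$ such programs gives the inductive step. Finally, take $\Pi_m=hZ_j^{h^{-1}}$, where $j=\lceil\log_2m\rceil$ and the extra variables are set to zero.
\end{proof}

The second goes back to Barrington, Straubing and Th\'erien~\cite{BST}.

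\begin{Lemma}\label{l:nilpotent}
No finite nilpotent group detects zero.
\end{Lemma}

\begin{proof}
A non-trivial finite nilpotent group $G$ is the product of its Sylow subgroups $G_{(p)}$, so it embeds in the group of units of the finite ring $\prod_p\FF_p[G_{(p)}]$. The product $I$ of the augmentation ideals satisfies $I^d=0$ for some $d$. If $\pi$ is an instruction of arity $c$, then $\pi-1$ is a multilinear polynomial of degree at most $c$ with coefficients in $I$. Hence a program $\Pi$ of arity $c$ is a multilinear polynomial of degree at most $cd$.

Let $t=|G|\cdot(cd)!$. If the number of variables is large enough, then Ramsey's theorem provides a set of $t$ variables such that all monomials of degree $j$ in these variables have the same coefficient $r_j$, for each $j\leq cd$. If $\xi$ is the characteristic vector of this set, then $\Pi(\xi)=\sum_{j=0}^{cd}\binom tjr_j$. For $1\le j\le cd$, the integer $\binom tj=\frac tj\binom{t-1}{j-1}$ is divisible by $|G|$. Therefore $\Pi(\xi)=r_0=\Pi(0)$.
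\end{proof}

The class $\CC$ consists of the families of Boolean functions computed by circuits of polynomial size and constant depth made of Boolean gates of bounded fan-in and of $\mathrm{MOD}_q$ gates of unbounded fan-in, for some fixed $q$. Clearly, it contains $\AND$ if and only if it contains $\OR$. It is known that a family belongs to $\CC$ if and only if it has the form ``$\Pi_m(\xi)\in X_m$'', for a polynomial family of programs of arity one over a finite solvable group and subsets $X_m$ of that group~\cite{BST,MPT}.

\begin{Lemma}\label{l:solvable}
Some finite solvable group detects zero if and only if $\AND\in\CC$.
\end{Lemma}

\begin{proof}
If $\OR\in\CC$, then the result just quoted gives a solvable group that detects zero. Conversely, an instruction of arity $c$ is a product of $2^c$ instructions of arity one in new variables, namely the indicators of the assignments to its own $c$ variables. Each indicator is computed by a circuit of constant size. So, for every polynomial family over a solvable group, the condition $\Pi_m(\xi)\neq\Pi_m(0)$ is in $\CC$.
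\end{proof}

\section{Statement of the main results}\label{sec:main}

We keep the notation $L,\varphi,S,P,T$ of Section~\ref{sec:semigroups}.

\begin{Def}[Repairs]\label{d:repair}
An \emph{accepted triple} $(u,x,v)$ consists of a morphism $x\colon e\leftarrow e'$ of $\KK(T)$ and of elements $u,v\in S^1$ such that $uxv\in P$. A \emph{repair} of this triple is a pair $(f,h)$, where $f$ is an idempotent in $xTe$ and $h\in G_f$, such that
\[
uhxv\in P.
\]
For a pseudovariety of groups $\pv H$, we say that $L$ satisfies $\Rep H$ if every accepted triple has a repair $(f,h)$ with $h\in G_f^{\pv H}$.
\end{Def}

As the residual grows when $\pv H$ shrinks, $\Rep G$ implies $\Rep{Sol}$, and $\Rep{Sol}$ implies $\Rep{Nil}$. Each of these three conditions can be decided from an automaton for $L$ by a finite search in $S$.

\begin{Thm}\label{t:sufficient}
Every regular language satisfying $\Rep{Sol}$ has an $\NC$ proof system.
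\end{Thm}

Theorem~\ref{t:sufficient} is proved in Section~\ref{sec:construction}. In the opposite direction, we have the following.

\begin{Thm}\label{t:necessary}
Let $\pv H$ be a pseudovariety of groups, none of which detects zero. If a regular language has an $\NC$ proof system and its syntactic semigroup belongs to $\pv{LDG}$, then it satisfies $\Rep H$.
\end{Thm}

By Lemma~\ref{l:nilpotent}, this applies to $\pv{Nil}$. The hypothesis on $\pv H$ cannot be weakened, as the next family of languages shows. For a finite group $G$, let $L_G$ be the set of non-empty words over the alphabet $G\cup\{\sharp\}$ which contain at most one $\sharp$, or in which the product of the letters from $G$ is not the identity.

\begin{Thm}\label{t:LG}
The language $L_G$ has an $\NC$ proof system if and only if $G$ detects zero.
\end{Thm}

The proofs of Theorems~\ref{t:necessary} and~\ref{t:LG} are given in Section~\ref{sec:extraction}.

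\begin{Rmk}\label{r:LG}
Give $\{0,1,2\}$ the addition truncated at $2$. The syntactic semigroup of $L_G$ is $S=T=G\times\{0,1,2\}$, with $\varphi(g)=(g,0)$, $\varphi(\sharp)=(1,1)$ and $P=S\setminus\{(1,2)\}$. It belongs to $\pv{LDG}$. Consider the accepted triple in which $x=(1,1)$ and $u,v,e,e'$ are the identity $(1,0)$. The only idempotent in $xT$ is $f=(1,2)$, and $(f,h)$ is a repair exactly when $h\in G\times\{2\}$ is different from $f$. So $L_G$ does not satisfy $\Rep H$ if $G\in\pv H$.
\end{Rmk}

Together, the three theorems yield the characterization announced in the introduction.

\begin{Cor}\label{c:main}
The following statements are equivalent:
\begin{enumerate}
\item $\AND\notin\CC$;
\item a regular language with syntactic semigroup in $\pv{LDG}$ has an $\NC$ proof system if and only if it satisfies $\Rep{Sol}$;
\item there is no finite solvable group $G$ such that $L_G$ has an $\NC$ proof system.
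\end{enumerate}
\end{Cor}

\begin{proof}
By Lemma~\ref{l:solvable}, statement (1) says that no solvable group detects zero. Hence it implies (2), by Theorems~\ref{t:sufficient} and~\ref{t:necessary}, and it is equivalent to (3), by Theorem~\ref{t:LG}. Finally, (2) implies (3) by Remark~\ref{r:LG}.
\end{proof}

\section{Strongly connected automata}\label{sec:conjecture}

Call a language \emph{essentially strongly connected} if it is a finite union of languages $wKw'$, where $w,w'\in A^*$ and $K$ is accepted by a strongly connected non-deterministic finite automaton. We allow the automaton with one state and no edges, so that finite languages are included. The conjecture of~\cite{KLMS} is that these are the regular languages with $\NC$ proof systems.

\begin{Prop}\label{p:scc}
A regular language is essentially strongly connected if and only if it satisfies $\Rep G$.
\end{Prop}

\begin{proof}
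Suppose that $L=\bigcup_i w_iK_iw_i'$ as above, and let $(u,x,v)$ be an accepted triple, with $x\colon e\leftarrow e'$. Choose $\hat u,\hat v\in A^*$ with values $u,v$, and $\hat e,\hat x,\hat e'\in B$ with values $e,x,e'$. For $j$ large, the word $\hat u\hat e^j\hat x\hat e'^j\hat v$ belongs to some $w_iK_iw_i'$, and its displayed factor $\hat e\hat x$ is read inside the automaton of $K_i$. Let $\delta$ label a path leading from the end of this part of the run back to its beginning. We can replace $\hat e\hat x$ by $(\hat e\hat x\delta)^\omega\hat e\hat x$ without leaving $L$. Hence $ufxv\in P$, where $f=(x\varphi(\delta)e)^\omega$. We may take $\omega$ to be a multiple of $b$. Then the length of $\delta\hat e(\hat x\delta\hat e)^{\omega-1}$ is a positive multiple of $b$, and so $f\in xTe$. Thus $(f,f)$ is a repair.

Conversely, assume $\Rep G$. Let $w\in L$ have length at least $2kb$, and use the notation of~\eqref{eq:standard} and~\eqref{eq:states}. Choose an idempotent $f\in xTe$ with $ufxv\in P$. The set $Q=\{s\in eT: x\in sT\}$ contains $e$ and $x$. For each $s\in Q$, choose $\bar s\in T$ with $s\bar s=f$. Consider the automaton over $B$ with state set $Q$, initial state $e$ and final state $x$, which has an edge from $s$ to $s'$ labeled $a$ whenever
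\[
s\varphi(a)=s'\qquad\text{or}\qquad\varphi(a)=\bar ss'.
\]
It is strongly connected by~\eqref{eq:stable}, and its language $K$ contains $c_1\cdots c_N$. By induction on the length, if a word $y$ labels a path from $e$ to $s$, then $e\varphi(y)\in\{s,fs\}$. Hence $w\in w_0Kw_1\subseteq L$. Subdividing the edges gives a strongly connected automaton over $A$. Only finitely many languages $w_0Kw_1$ arise in this way, and they cover all but finitely many words of $L$.
\end{proof}

\begin{Thm}\label{t:conjecture}
Let $L$ be a regular language whose syntactic semigroup belongs to $\pv{LDG}$ and has only nilpotent subgroups; for instance, let $L$ have dot-depth one. Then $L$ has an $\NC$ proof system if and only if it is essentially strongly connected, and this is decidable.

On the other hand, if $G$ is a non-solvable finite group, then $L_G$ has an $\NC$ proof system but is not essentially strongly connected.
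\end{Thm}

\begin{proof}
If the groups $G_f$ are nilpotent, then $\Rep G$, $\Rep{Sol}$ and $\Rep{Nil}$ coincide. So the first part follows from Proposition~\ref{p:scc}, Lemma~\ref{l:nilpotent} and Theorems~\ref{t:sufficient} and~\ref{t:necessary}. For the second part, $L_G$ has an $\NC$ proof system by Lemma~\ref{l:perfect} and Theorem~\ref{t:LG}, and it fails $\Rep G$ by Remark~\ref{r:LG}.
\end{proof}

\section{The constant degree hypothesis}\label{sec:circuits}

The smallest group covered by neither Lemma~\ref{l:perfect} nor Lemma~\ref{l:nilpotent} is $S_3$. Call a function $\{0,1\}^m\to\FF_3$ a \emph{phase of degree $c$} if it has the form $(-1)^p$, where $p$ is a polynomial over $\FF_2$ of degree at most $c$. The \emph{constant degree hypothesis}~\cite{BST,GT} predicts, in particular, that for fixed $c$ one needs exponentially many phases of degree $c$ to write $\AND$, or equivalently $\OR$, as their sum. We know of no proof of even a superpolynomial lower bound valid for every $c$. Such a bound is equivalent to a statement about one regular language.

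\begin{Thm}
The language $L_{S_3}$ has an $\NC$ proof system if and only if there is $c$ such that, for every $m$, the function $\OR\colon\{0,1\}^m\to\FF_3$ is a sum of at most $cm^c$ phases of degree $c$.
\end{Thm}

\begin{proof}
By Theorem~\ref{t:LG}, we must show that the second condition holds if and only if $S_3$ detects zero. Identify $S_3$ with $\FF_3\times\{\pm1\}$, with product $(a,\varepsilon)(a',\varepsilon')=(a+\varepsilon a',\varepsilon\varepsilon')$.

Suppose that a program of arity $c$ and length $\ell$ takes the value $(0,1)$ at $0$, and only there. Write its instructions as $(a_i,\varepsilon_i)$. Its value is $(a,\varepsilon)$, where
\[
a=\sum_i\varepsilon_1\cdots\varepsilon_{i-1}a_i,\qquad \varepsilon=\varepsilon_1\cdots\varepsilon_\ell .
\]
Each $\varepsilon_i$ is a phase of degree $c$, and such phases are closed under products and change of sign. Each $a_i$ is a linear combination of the $2^c$ characters in its variables. Hence $a$ is a sum of at most $2^c\ell$ phases of degree $c$. It remains to expand the identity $\OR=1+(1-a^2)(1+\varepsilon)$.

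Conversely, if $\varepsilon=(-1)^p$ is a phase of degree $c$, then $(0,\varepsilon)$ is computed with one instruction of arity $c$ for each monomial of $p$. Moreover, $(0,\varepsilon)(1,1)(0,\varepsilon)=(\varepsilon,1)$. Concatenating these programs over the terms of the sum, we compute $(\OR,1)$ with a polynomial family.
\end{proof}

\section{The proof of Theorem~\ref{t:sufficient}}\label{sec:construction}

We prove a more general statement, which is also needed for Theorem~\ref{t:LG}. Theorem~\ref{t:sufficient} follows from it by applying Lemma~\ref{l:perfect} to the perfect groups~$G_f^{\pv{Sol}}$.

\begin{Prop}\label{p:construction}
Suppose that, for every accepted triple $(u,x,v)$ with $x\colon e\leftarrow e'$, there are an idempotent $f\in xTe$ and a polynomial family over $G_f$ such that $\Pi_m(0)=f$ and $u\Pi_m(\xi)xv\in P$ for all $m$ and all $\xi\neq0$. Then $L$ has an $\NC$ proof system.
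\end{Prop}

As in the construction of~\cite{BDK} for strongly connected automata, the input guesses a sequence of states, and the output connects consecutive guesses. The difficulty is that an inconsistent guess must be reported to a program, and the program must fit in the output. So we first arrange that consistency is expressed by very few checks.

\subsection{Thresholds with few checks}

A \emph{check} is a Boolean function; it \emph{fails} when its value is $1$.

\begin{Lemma}\label{l:threshold}
Let $d,D\geq1$. There are $dD$ three-valued variables, $d(D+1)$ checks each depending on at most two variables, and predicates $\tau_i$, for $0\le i<D^d$, each depending on $d$ variables, with the following property. The sequences $(\tau_i)$ that occur when no check fails are exactly the sequences of the form ``$i\geq\theta$'', with $0\leq\theta<D^d$.
\end{Lemma}

\begin{proof}
Take variables $y_{l,a}\in\{-,0,+\}$, for $1\le l\le d$ and $0\le a<D$, and constants $y_{l,-1}=-$ and $y_{l,D}=+$. For $0\le a\le D$, check that $(y_{l,a-1},y_{l,a})$ is one of $(-,-)$, $(-,0)$, $(0,+)$, $(+,+)$. No check fails precisely when there are digits $\theta_1,\ldots,\theta_d$ such that each $y_{l,a}$ is the sign of $a-\theta_l$. If $i$ has digits $i_1,\ldots,i_d$ in base $D$, most significant first, let $\tau_i$ say that the sequence $y_{1,i_1},\ldots,y_{d,i_d}$ is zero or has $+$ as its first non-zero term.
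\end{proof}

\subsection{Types of words}

Assume the hypothesis of Proposition~\ref{p:construction}. There are finitely many accepted triples, so one constant $c$ serves for all the polynomial families. We may ignore finitely many lengths $n$.

Let $w\in L\cap A^n$, with the notation of~\eqref{eq:standard} and~\eqref{eq:states}. Note that $N$ depends only on $n$. Since $s_i\in s_{i-1}T$, the states $s_0,\ldots,s_N$ pass through distinct $\mathcal R$-classes $R_0,\ldots,R_t$ of $T$, in this order and without returning, where $t<|T|$. The \emph{type} of $w$ is the tuple
\[
(w_0,\,w_1,\,e,\,e_{q_N},\,x,\,R_0,\ldots,R_t).
\]
The number of types is bounded independently of $n$, and one more input coordinate can select among them. So it suffices to fix a type that occurs in $L\cap A^n$, and to build a map of bounded locality whose range is contained in $L\cap A^n$ and contains all words of this type and length.

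Each $R_j$ contains an element $s$ with $s\in sT$, and therefore consists of such elements. It follows that
\begin{equation}\label{eq:reach}
s'\in sT\qquad\text{whenever $s\in R_j$, $s'\in R_{j'}$ and $j\le j'$.}
\end{equation}
Let $f$ and $(\Pi_m)$ be given by the hypothesis for $(u,x,v)$. As $x\in R_t$ and $f\in xT$, for each $s\in R_0\cup\cdots\cup R_t$ we may fix $\bar s\in T$ with $s\bar s=f$.

\subsection{The local map}

Put $d=2c$, $D=\lceil(N+1)^{1/d}\rceil$ and $m=|T|\,d(D+1)$. Then $m=O(N^{1/(2c)})$, so we may assume that $cm^c\le N$. The input consists of:
\begin{enumerate}
\item $t$ independent copies of the variables of Lemma~\ref{l:threshold};
\item for $0<i<N$, an offset $o_i\in\{1,\ldots,k\}$ and a tuple $\rho_i\in R_0\times\cdots\times R_t$;
\item for $1\le i\le N$, a word $\gamma_i\in B^{2k}$.
\end{enumerate}
The offsets $o_0$ and $o_N$ are constants: they are the lengths over $B$ of $q_0^-$ and $q_N^-$, which are determined by $n$, $w_0$ and $w_1$.

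List the checks of all the copies as $\xi=(\xi_1,\ldots,\xi_m)$, filling up with zeros, and put $\xi_i=0$ for $i>m$. Adding constant instructions $f$, write $\Pi_m$ as $\pi_1,\ldots,\pi_N$. Let $g_i=\pi_1(0)\cdots\pi_i(0)$, with $g_0=f$. As $g_N=f$, replacing each $\pi_i$ by $g_{i-1}\pi_ig_i^{-1}$ does not change the function $\Pi_m$. So we may assume that $\pi_i(0)=f$ for all $i$. Put $h_i=\pi_i(\xi)$.

We now define the guessed states $\sigma_i$. Let $\sigma_0=e$ and $\sigma_N=x$. For $0<i<N$, let $\sigma_i$ be the coordinate of $\rho_i$ in $R_j$, where $j$ is the number of copies in which $\tau_i$ holds.

The output is $w_0z_1\cdots z_Nw_1$, where $z_i$ is a word over $B$ of length $\ell_i=k+o_i-o_{i-1}$. Note that $1\le\ell_i<2k$, and that the output has length $n$. Call the index $i$ \emph{ordinary} if $\xi_i=0$, $h_i=f$ and $\sigma_i\in\sigma_{i-1}T$.
\begin{itemize}
\item If $i$ is ordinary, then $z_i$ is a word of length $\ell_i$ with $\sigma_{i-1}\varphi(z_i)=\sigma_i$. We take the prefix of $\gamma_i$ of that length if it has this property, and a word fixed in advance for $(\sigma_{i-1},\sigma_i,\ell_i)$ otherwise.
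\item If $i$ is not ordinary, then $z_i$ is a word of length $\ell_i$ and value $\bar\sigma_{i-1}h_i\sigma_i$, fixed in advance for this length and value.
\end{itemize}
These words exist by~\eqref{eq:stable}. The word $z_i$ depends on a number of input coordinates bounded independently of $n$. The $i$th block of the output is determined by $o_i$ and by the two factors that meet it. Hence the map has bounded locality.

\subsection{The range}

\begin{proof}[Conclusion of the proof of Proposition~\ref{p:construction}]
Let $w\in L\cap A^n$ have the given type. Let the $j$th copy encode the least $i$ with $s_i\in R_j$. Let $o_i$ be the length of $q_i^-$ over $B$, let $s_i$ be a coordinate of $\rho_i$, and let $c_i$ be a prefix of $\gamma_i$. Then $\xi=0$ and $\sigma_i=s_i$ for all $i$. Every index is ordinary, and the output is $w$.

Now take an arbitrary input. Since $u=ue$, the value of the output is $u\,e\varphi(z_1\cdots z_N)\,v$.

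Suppose first that $\xi=0$. Then $h_i=f$ for all $i$, and by Lemma~\ref{l:threshold} the index $j$ of the class $R_j$ containing $\sigma_i$ is non-decreasing in $i$. By~\eqref{eq:reach}, every index is ordinary. Hence $e\varphi(z_1\cdots z_N)=x$, and the output has value $uxv\in P$.

Suppose next that $\xi\neq0$. Then some index is not ordinary; let $i_0$ be the first one. For $i<i_0$ we have $e\varphi(z_1\cdots z_i)=\sigma_i$. We claim that
\[
e\varphi(z_1\cdots z_i)=h_1\cdots h_i\,\sigma_i\qquad\text{for $i\ge i_0$.}
\]
If $i$ is not ordinary, then $\sigma_{i-1}\varphi(z_i)=fh_i\sigma_i=h_i\sigma_i$. This proves the claim for $i_0$, as $h_i=f$ for $i<i_0$, and it gives the inductive step at indices that are not ordinary. At an ordinary index $i>i_0$, we have $\sigma_{i-1}\varphi(z_i)=\sigma_i$ and $h_1\cdots h_{i-1}=h_1\cdots h_i$. The claim follows. The output therefore has value $u\Pi_m(\xi)xv$, which belongs to $P$.
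\end{proof}

\section{Proofs of Theorems~\ref{t:necessary} and~\ref{t:LG}}\label{sec:extraction}

This section has three parts. We first extract programs from an arbitrary proof system, which suffices for Theorem~\ref{t:LG}. We then attach idempotents to the strongly connected subgraphs of the graph of blocks. In the third part we deduce Theorem~\ref{t:necessary}.

\subsection{Duplicating a factor}

Fix $\ell\geq1$, and consider the complete directed graph, with loops, on the vertex set $A^\ell$. As before, $\word\alpha$ is the concatenation of the vertices of a path $\alpha$. If $\lambda$ labels the edges by elements of a group, then $\lambda(\alpha)$ is the product of the labels along $\alpha$.

\begin{Lemma}\label{l:duplicate}
Suppose that $L$ has an $\NC$ proof system. Let $\lambda$ be a labeling in a finite group $H$ that does not detect zero. Let $\alpha$ be a path from $p$ to $p'$, where the loops at $p$ and $p'$ have label $1$, and let $\hat u,\hat v\in A^*$ be such that
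\[
\hat u\,p^i\,\word\alpha\,p'^{j}\,\hat v\in L\qquad\text{for all $i,j\geq0$.}
\]
Then there is a path $\beta=\beta_1\alpha\beta_2\alpha\beta_3$ from $p$ to $p'$ such that $\hat u\word\beta\hat v\in L$ and $\lambda(\beta)=\lambda(\alpha)$.
\end{Lemma}

\begin{proof}
Let the maps of the proof system be $c$-local, and let $\alpha$ have $t$ vertices, counted with repetition. Fix $m\geq1$, and let $N$ be an integer to be chosen. For $0\le i<N$, the word
\[
W_i=\hat u\,p^{it}\,\word\alpha\,p'^{(N-1-i)t}\,\hat v
\]
belongs to $L$. These words have a common length $n$. The part between $\hat u$ and $\hat v$ consists of $N$ consecutive \emph{windows} of $t$ vertices each, and in $W_i$ the window $i$ contains $\alpha$. Let $F$ be a $c$-local map with range $L\cap A^n$, and choose inputs $y_i$ with $F(y_i)=W_i$.

Let $I_i$ be the set of input coordinates on which the following parts of the output depend: its first $|\hat u|+\ell$ letters, its last $|\hat v|+\ell$ letters, and the window $i$. Then $|I_i|\le C$, for a constant $C$ independent of $m$ and $N$.

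The sunflower lemma of Erd\H os and Rado~\cite{ER} states that among more than $s!(r-1)^s$ distinct sets of size $s$ there are $r$ whose pairwise intersections all coincide. Put $r=(2m+1)c^C$ and $N=(C+1)!\,r^{C+1}$. Pad each $I_i$ with elements of its own to reach size $C+1$, and apply the lemma. We obtain $r$ indices for which the sets $I_i$ meet pairwise in a common set $I$. By the pigeonhole principle, there are $2m+1$ of them, say $i_0,\ldots,i_{2m}$, whose inputs agree on $I$.

For $\xi\in\{0,1\}^m$, define an input $y(\xi)$ as follows. Start with $y_{i_0}$. For each $j$ with $\xi_j=1$, and for each $i\in\{i_{2j-1},i_{2j}\}$, overwrite the coordinates in $I_i\setminus I$ with those of $y_i$. The sets involved are disjoint, so each coordinate of $y(\xi)$ depends on at most one variable. Moreover, $y(\xi)$ agrees with $y_i$ on all of $I_i$, for each index $i$ that was used.

The set $I$ contains the coordinates governing the two ends of the output. Hence $F(y(\xi))=\hat u\word{\beta(\xi)}\hat v$, for a path $\beta(\xi)$ from $p$ to $p'$, and this word belongs to $L$. If $\xi\neq0$, then two windows of $\beta(\xi)$ contain $\alpha$. Also, $\lambda(\beta(0))=\lambda(\alpha)$, because the loops have label $1$.

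The labels of the successive edges of $\beta(\xi)$ form a program over $H$, of arity $2\ell c$ and of length less than $Nt=O(m^{C+1})$. As $m$ varies, we get a polynomial family. Since $H$ does not detect zero, $\lambda(\beta(\xi))=\lambda(\beta(0))$ for some $m$ and some $\xi\neq0$. Take $\beta=\beta(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:LG}]
Suppose that $L_G$ has an $\NC$ proof system and that $G$ does not detect zero. Apply Lemma~\ref{l:duplicate} with $\ell=1$, with $\hat u$ and $\hat v$ empty, and with $\alpha=(1,\sharp,1)$. Label an edge by its terminal letter if that letter is in $G$, and by $1$ otherwise. We obtain a word of $L_G$ with at least two letters $\sharp$, in which the letters from $G$ have product $1$. This is a contradiction.

Conversely, let $(\Pi_m)$ be a polynomial family over $G$ with $\Pi_m(\xi)=1$ exactly when $\xi=0$. We verify the hypothesis of Proposition~\ref{p:construction}, using the description in Remark~\ref{r:LG}. Given an accepted triple $(u,x,v)$, put $f=x^\omega$. It belongs to $xTe$, as the idempotents of $T$ are central. If $ufxv\in P$, take the constant programs with value $f$. Otherwise, $f=(1,2)$ and the first coordinate of $uxv$ is $1$. View $\Pi_m$ as a program over $G_f=G\times\{2\}$. The first coordinate of $u\Pi_m(\xi)xv$ is then a conjugate of that of $\Pi_m(\xi)$, so $u\Pi_m(\xi)xv\in P$ for $\xi\ne0$.
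\end{proof}

\subsection{Idempotents of strongly connected subgraphs}

We return to the graph of blocks of Subsection~\ref{sec:blocks}. The \emph{support} of a path is the subgraph formed by its vertices and edges. The next lemma is the only place where~\eqref{eq:DG} is used in the proof.

\begin{Lemma}\label{l:idempotents}
Suppose that $S\in\pv{LDG}$. Let $\Gamma$ be a strongly connected subgraph of the graph of blocks, with at least one edge. There are idempotents $f_q\in e_qTe_q$, indexed by the vertices of $\Gamma$, such that:
\begin{enumerate}
\item if $\alpha$ is a path in $\Gamma$ from $q$ to $r$, then $f_q[\alpha]=[\alpha]f_r$, and this element is an isomorphism $f_q\leftarrow f_r$ of $\KK(T)$;
\item if $\gamma$ is a closed path at $q$ with support $\Gamma$, then $[\gamma]^\omega=f_q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix a closed path $\gamma_0$ with support $\Gamma$. Let $f_q=[\gamma]^\omega$, where $\gamma$ is a rotation of $\gamma_0$ starting at $q$. Two such rotations have the form $\alpha\beta$ and $\beta\alpha$, with $[\alpha],[\beta]\in e_qTe_q$. So $f_q$ is well defined, by~\eqref{eq:DG}.

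It suffices to prove (1) when $\alpha$ is an edge. Let $\alpha\delta$ be a rotation of $\gamma_0$, and put $s=[\alpha]$ and $t=[\delta]$. Then $f_q=(st)^\omega$ and $f_r=(ts)^\omega$. Hence $f_qs=sf_r$, and $t(st)^{2\omega-1}\in f_rTf_q$ is the inverse of this morphism.

Let $\gamma$ be as in (2). By (1), the element $f_q[\gamma]=[\gamma]f_q$ belongs to $G_{f_q}$, so that
\[
f_q[\gamma]^\omega=[\gamma]^\omega f_q=f_q.
\]
Exchanging the roles of $\gamma$ and $\gamma_0$, we see that the same products equal $[\gamma]^\omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:necessary}}

Let $(u,x,v)$ be an accepted triple, with $x\colon e\leftarrow e'$. Choose $\hat u,\hat v\in A^*$ with values $u,v$. By~\eqref{eq:stable}, there are blocks $p,p_x,p'$ with values $e,x,e'$. Let $\alpha_0=(p,p_x,p')$.

By our convention on blocks with idempotent value, and by~\eqref{eq:path}, every path $\alpha$ from $p$ to $p'$ satisfies
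\begin{equation}\label{eq:ends}
\varphi(\word\alpha)=[\alpha]\in eTe'.
\end{equation}
In particular, $[\alpha_0]=x$. Note also that $[p,p]=e$ and $[p',p']=e'$.

We first define the labeling to which Lemma~\ref{l:duplicate} will be applied. Let $\Gamma$ be a strongly connected subgraph containing $\alpha_0$, with idempotents $f_q$ as in Lemma~\ref{l:idempotents}, and let $f=f_p$. For each vertex $q$ of $\Gamma$, choose an isomorphism $\iota_q\colon f\leftarrow f_q$, with $\iota_p=f$. For an edge $(q,r)$ of $\Gamma$, put
\[
\mu_\Gamma(q,r)=\iota_q\,[q,r]\,\iota_r^{-1}\in G_f.
\]
By Lemma~\ref{l:idempotents}(1), every path $\alpha$ in $\Gamma$ from $p$ to $p'$ satisfies
\begin{equation}\label{eq:mu}
\mu_\Gamma(\alpha)\,\iota_{p'}=f[\alpha].
\end{equation}
Let $\lambda_\Gamma$ label each edge of $\Gamma$ by the image of $\mu_\Gamma$ in $G_f/G_f^{\pv H}$, and every other edge by the identity. Let $\lambda$ be the product of the labelings $\lambda_\Gamma$ over all such $\Gamma$. It takes values in a group of $\pv H$, which does not detect zero. The loops at $p$ and $p'$ have trivial label.

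If $\alpha$ is a path from $p$ to $p'$ with $u[\alpha]v\in P$, then~\eqref{eq:ends} shows that the hypotheses of Lemma~\ref{l:duplicate} hold, with $\ell=kb$. So we can apply that lemma repeatedly. We obtain paths $\alpha_0,\alpha_1,\alpha_2,\ldots$ from $p$ to $p'$ such that
\[
u[\alpha_j]v\in P,\qquad\lambda(\alpha_j)=\lambda(\alpha_0),
\]
and such that $\alpha_{j+1}$ has the form $\beta_1\alpha_j\beta_2\alpha_j\beta_3$. The supports of these paths increase, and the ideals $T^1[\alpha_j]T^1$ decrease. Fix $j$ such that neither changes from $\alpha_j$ to $\alpha_{j+1}$.

Let $\Gamma$ be the support of $\alpha_j$. It contains $\alpha_0$, and it is the support of the closed path $\alpha_j\beta_2$, so it is strongly connected. Take $f$ and $\mu_\Gamma$ as above for this subgraph, and put $y=[\alpha_j]$ and $z=[\beta_2]$. The closed path $\alpha_0\beta_2\alpha_j\beta_2$ also has support $\Gamma$. Hence Lemma~\ref{l:idempotents}(2) gives
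\[
f=(yz)^\omega=(xzyz)^\omega\in xTe.
\]

By the choice of $j$, the elements $y$ and $yzy$ generate the same ideal of $T$. By stability, $y=yzyt$ for some $t\in T^1$. Iterating, we get $y=(yz)^\omega yt^\omega$, and therefore $fy=y$.

Finally, let $h=\mu_\Gamma(\alpha_j)\mu_\Gamma(\alpha_0)^{-1}$. It belongs to $G_f^{\pv H}$, because $\lambda_\Gamma(\alpha_j)=\lambda_\Gamma(\alpha_0)$. By~\eqref{eq:mu},
\[
hx=hf[\alpha_0]=h\,\mu_\Gamma(\alpha_0)\,\iota_{p'}=\mu_\Gamma(\alpha_j)\,\iota_{p'}=fy=y.
\]
Thus $uhxv=uyv\in P$, and $(f,h)$ is the required repair.\qed

\end{document}
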